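\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fr}{\mathbf{F}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\ka}{\Bbbk}
\newcommand{\XX}{\overline{X}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation}

\title{Isomorphism classes of cubic surfaces over finite fields}
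\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth cubic surface over $\F_q$ has one of $25$ zeta functions, five of which belong to minimal surfaces. For every $q$ we find the exact number of isomorphism classes, or equivalently of birational classes, of minimal cubic surfaces with a given zeta function and a given automorphism group. We also find the number of isomorphism classes for each of the $25$ zeta functions. There are no restrictions on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth cubic surface over a finite field $\F_q$ of characteristic $p$, and put $\XX=X\otimes\overline{\F}_q$. The zeta function of $X$ is
$$
Z_X(t)=\frac{1}{(1-t)P(t)(1-q^2t)},\qquad P(t)=\det\left(1-qtw\mid\Pic(\XX)\otimes\Q\right),
$$
where $w$ is the image of the Frobenius element in the Weyl group $W(E_6)$. To know $Z_X(t)$ is the same as to know the conjugacy class of $w$, which is called the \emph{type} of $w$ and of $X$. We number the types $c_1,\dots,c_{25}$ as in \cite{SD67}. The surface $X$ is minimal exactly when its type is one of $c_{10},\dots,c_{14}$.

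Swinnerton-Dyer \cite{SD10} realized the type $c_{11}$ over every finite field, and Banwait, Fit\'e and Loughran \cite{BFL19} realized all types for large $q$. The main theorem of Rybakov and Trepalin \cite{RT17} says that $c_{12}$ and $c_{13}$ occur for odd $q$, that $c_{14}$ occurs for $q\equiv1\bmod 6$, and that $c_{10}$ occurs if and only if $q>2$. The existence problem was then solved for cubic surfaces and for del Pezzo surfaces of degree $2$ by Trepalin \cite{Tr20} and by Loughran and Trepalin \cite{LT20}. Its solution in degree $1$ is recent, see \cite{Ka26,Trip26,DP26}.

The strongest general result on cubic surfaces is due to Bergvall and Gounelas \cite{BG} and Das \cite{Das20}, who count the cubic forms of each type. This gives the sum of $1/|\Aut(X)|$ over all surfaces of the type. It gives neither the number of these surfaces nor their automorphism groups. Classifications up to isomorphism were obtained by Dickson \cite{Di15} for $q=2$ and, with a computer, by Betten and Karaoglu \cite{BK19} for the split type $c_1$ and $q\leqslant 97$. For recent work on the split type see \cite{St26} and the references there.

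In this paper we count the surfaces themselves. To state the result, let $\alpha$ and $\beta$ be the numbers of distinct roots in $\F_q$ of $x^2+x+1$ and of $x^2+1$. Each of the following symbols is $1$ if the condition below it holds, and $0$ otherwise:
$$
\begin{array}{c|c|c|c|c|c|c|c}
\delta&\eps&\theta_3&\theta_3'&\theta_4&\theta_8&\theta_5&\theta_5'\\ \hline
p=2&p=3&q\equiv1\,(3)&q\equiv2\,(3)&q\equiv1\,(4)&q\equiv1\,(8)&q\equiv\pm1\,(5)&q\equiv\pm2\,(5)
\end{array}
$$
Thus $\alpha=2\theta_3+\eps$ and $\beta=2\theta_4+\delta$. Put
$$
m=\frac{q+1-\alpha}{3},\qquad l=\left\lfloor\frac{q-2}{12}\right\rfloor,\qquad
\nu=\frac m4\Bigl(m(q+2\alpha-1)+2\theta_3'+2\delta-\beta-4\Bigr).
$$
Let $H$ be the Heisenberg group of order $27$.

\begin{theorem}\label{MAIN}
For every $q$, the number of isomorphism classes of minimal cubic surfaces $X$ over $\F_q$ with a given type and a given group $\Aut(X)$ is as in Table~\ref{tmin}. No other groups occur.
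\end{theorem}

\begin{table}[p]
\caption{Minimal cubic surfaces over $\F_q$}\label{tmin}
\renewcommand{\arraystretch}{1.12}
$$
\begin{array}{|c|c|c|}
\hline
\text{Type}&\Aut(X)&\text{Number of isomorphism classes}\\ \hline
c_{10}&1&\left(q^2(q-1)^2-4\theta_3'\right)/36\\
&\Z/2&\left((q^2-1)(q-2)-6\alpha m-2\eps\right)/18\\
&\Z/3&\left((q-1)(q-3)+4\theta_3'-3\delta\right)/12\\
&\Z/6&\alpha m+\lfloor (m-1)/2\rfloor\\
&\Z/6\times\Z/3&\theta_3\\ \hline
c_{11}&1&m(m-1)\left(q^2+(2\alpha-5)q-6+6\theta_3'\right)/72\\
&\Z/2&\nu-m(m-1)\\
&\Z/3&m(m-1)/2\\
&\Z/4&\theta_4m\\
&\Z/6&(1-\delta)m\\
&\SG_3&m(m-1)\\
&\Z/3\times\SG_3&\alpha m\\
&\SL_2(\F_3)&\delta m\\
&H\rtimes\Z/2&\alpha l\\
&H\rtimes\Z/4&\alpha\theta_4\\
&(\Z/3)^3\rtimes\SG_3&2(1-\delta)\theta_3\\
&H\rtimes\SL_2(\F_3)&2\delta\theta_3\\ \hline
c_{12}&1&\left(q(q-1)(q+2)(q-3)+8\theta_3'\right)/72\\
&\Z/2&\nu\\
&\Z/3&\left(q^2-q-2\theta_3'\right)/6\\
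&\Z/4&\theta_4m\\
&\Z/6&(1-\delta)m+\alpha m+\alpha l\\
&\Z/12&\alpha\theta_4\\
&\Z/6\times\Z/3&2(1-\delta)\theta_3\\
&\SL_2(\F_3)&\delta m\\
&\Z/3\times\SL_2(\F_3)&2\delta\theta_3\\ \hline
c_{13}&1&q^2(q^2-1)/12\\
&\Z/2&\left((q+1)(q^2+1-\alpha)-3\beta m\right)/6\\
&\Z/4&\beta m\\
&\Z/6&\alpha(q+1-\beta)/2\\
&\Z/12&\alpha\beta\\ \hline
c_{14}&1&q(q^3+1-\alpha)/9\\
&\Z/3&\alpha m\\
&\Z/9&2\theta_3\\ \hline
\end{array}
$$
\end{table}

Birational minimal cubic surfaces over a perfect field are isomorphic \cite[\S33]{Man74}, so Table~\ref{tmin} also counts birational classes. It contains the existence theorems for minimal cubic surfaces quoted above. It also shows that for $q\equiv2\bmod3$ a surface of type $c_{14}$ has no non-trivial automorphisms, as was suggested in \cite[\S1.1]{LT20} on the basis of computations.

The method is not limited to minimal surfaces.

\begin{theorem}\label{ALL}
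For every $q$ and every $i=1,\dots,25$, the number $N_i$ of isomorphism classes of smooth cubic surfaces of type $c_i$ over $\F_q$ is given by Table~\ref{tall}. The total number of isomorphism classes is
$$
q^4+q^3+2q^2+(2\alpha+\beta)q+2\alpha+\alpha\beta+4\theta_8+\kappa,
$$
where $\kappa=2,-4,-1$ for $p=2,3,5$ respectively, and $\kappa=0$ for $p>5$.
\end{theorem}

In Theorem~\ref{GROUPS} we refine this count by automorphism groups for all $25$ types. For the non-minimal types the refinement is left as a finite sum of explicitly computed terms, and is not tabulated.

Rybakov and Trepalin obtain their examples from surfaces with an Eckardt point, by twisting with the associated involution. We parametrize all such surfaces, together with a marking, by the complement of twelve planes in $\Pro^3$. In characteristic zero this description goes back to Looijenga \cite{Lo81} and Naruki \cite{Na82}; see also \cite[\S5]{BG}. Every surface with a non-trivial automorphism appears in this family. We find the fixed locus of each element of $W(E_6)$ in each characteristic, and count its points for each twist of the Frobenius map. The identity element is treated in \cite{BG,Das20}. We use that result, and also the classification of automorphisms over algebraically closed fields due to Dolgachev and Duncan \cite{DD19}.

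The paper is organized as follows.

In Section 2 we reduce the problem to counting fixed points on the moduli space of marked cubic surfaces.

In Section 3 we treat surfaces with an Eckardt point. In Section 4 we treat cyclic cubic surfaces and the other families that are given by eigenspaces. The remaining fixed loci are described in Section 5.

In Section 6 we prove Theorem~\ref{ALL} and its refinement. In Section 7 we prove Theorem~\ref{MAIN}, one type at a time.

The appendix contains the data on conjugacy classes of $W(E_6)$ and the numbers $N_i$.

\begin{notation}
All cubic surfaces are smooth, $\ka=\overline{\F}_q$ and $W=W(E_6)$. The group $\Aut(X)$ consists of automorphisms defined over $\F_q$. We write $C(\cdot)$ and $N(\cdot)$ for centralizers and normalizers in $W$, and $z_i$ for the order of the centralizer of an element of type $c_i$. The $n$-th cyclotomic polynomial is $\Phi_n$, and $\omega$ is a complex root of $\Phi_3$.
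\end{notation}

\section{Marked cubic surfaces}

Let $M$ be the set of ordered sextuples $p_1,\dots,p_6\in\Pro^2(\ka)$ in general position, up to projective equivalence. The blowup of a sextuple is a cubic surface with a marking, that is, a standard basis $L,E_1,\dots,E_6$ of the Picard group. We denote the canonical class by $K$ and the line of class $L-E_i-E_j$ by $L_{ij}$.

The group $W$ acts on $M$ by changing the marking, and its subgroup $\SG_6$ permutes the points. The stabilizer $W_x$ of $x\in M$ is the automorphism group of the corresponding surface over $\ka$. The $q$-th power map $\Fr\colon M\to M$ commutes with $W$. We refer to \cite[Chapters 8, 9]{Dol12} and \cite{Car72} for the standard facts on the $27$ lines and on Weyl groups. The type of an element of $W$ is determined by its characteristic polynomial on $K^\perp$, see Table~\ref{tclasses}.

For $g,w\in W$ put
$$
M^g=\{x: gx=x\},\qquad M_w=\{x:\Fr x=wx\},\qquad f_g(w)=|M^g\cap M_w|.
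$$

\begin{lemma}\label{descent}
Isomorphism classes of cubic surfaces over $\F_q$ of the same type as $w$ correspond bijectively to $C(w)$-orbits on $M_w$. If $X$ corresponds to $x\in M_w$, then $w$ normalizes $W_x$, and $\Aut(X)=W_x\cap C(w)$.
\end{lemma}

\begin{proof}
A marked surface has no automorphisms. So for $x\in M_w$ the equality $\Fr x=wx$ defines a unique descent datum, which is effective because $-K$ is ample. Thus $M_w$ is the set of surfaces over $\F_q$ with a marking in which the Frobenius element acts as $w$. Two such markings of one surface differ by an element of $C(w)$. An automorphism of $\XX$ is defined over $\F_q$ if and only if it commutes with $w$. Finally, $wW_xw^{-1}=W_{\Fr x}=W_x$.
\end{proof}

For $g$ of type $c_j$ consider the formal linear combination of types
$$
T_j=\sum_{w\in C(g)}f_g(w)\cdot(\text{type of }w).
$$
By Burnside's lemma, $z_iN_i=\sum_{g\in C(w)}f_g(w)$ for $w$ of type $c_i$. Counting commuting pairs $(g,w)$ in two ways, we get
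\begin{equation}\label{burnside}
\sum_{i=1}^{25}N_i\,c_i=\sum_{j=1}^{25}\frac{T_j}{z_j}.
\end{equation}

We use the following two results.

\begin{theorem}[{\cite{BG}, \cite[Theorem 1.1]{Das20}}]\label{das}
For every $q$, the number of smooth cubic surfaces of type $c_i$ in $\Pro^3_{\F_q}$ is $|\PGL_4(\F_q)|\,d_i/z_i$, where $d_i$ is given in Table~\ref{tclasses}.
\end{theorem}

A surface $X$ has $|\PGL_4(\F_q)|/|\Aut(X)|$ copies in $\Pro^3$. So by Lemma~\ref{descent} we have $|M_w|=d_i$ for $w$ of type $c_i$, and $T_1/z_1=\sum d_ic_i/z_i$.

\begin{theorem}[{\cite{DD19}, see Theorem 1.1 and \S1.2 there}]\label{dd}
~
\begin{enumerate}
\item An automorphism of a cubic surface over $\ka$ has one of the types $c_1,\dots,c_{15},c_{20}$.
\item An automorphism of type $c_2$ \textup{(}respectively $c_9$\textup{)} is a product of two commuting \textup{(}respectively non-commuting\textup{)} automorphisms of type $c_3$.
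\item The surfaces with an automorphism of a given type form an irreducible or empty stratum of the coarse moduli space. Every group $W_x$ is the group of a general surface in one of the strata. For $p>5$ these groups are the same as in characteristic zero, and their orders are as follows.
$$
\begin{array}{cccccccccccc}
c_1&c_3&c_2&c_9&c_4&c_5&c_{10}&c_{11}&c_{20}&c_{13}&c_{15}&c_6\\ \hline
1&2&4&6&4&24&12&54&8&108&120&648
\end{array}
$$
For $p=5$ the only change is that the stratum $c_{15}$ is empty. For $p=3$ the stratum $c_6$ is empty, and $c_{13},c_{20}$ give one group of order $216$. For $p=2$ the stratum $c_{20}$ is empty, $c_2$ gives a group of order $16$, the strata $c_4,c_5,c_{10}$ give one group of order $192$, and $c_6,c_{13},c_{15}$ give one group of order $25920$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{unique}
The $45$ involutions of type $c_3$ form $270$ commuting pairs, and the other pairs generate $240$ subgroups $\SG_3$. There are $270$ elements of type $c_2$ and $480$ of type $c_9$. So a product $\iota\iota'$ of two distinct involutions of type $c_3$ determines the group $\langle\iota,\iota'\rangle$, and Theorem~\ref{dd}(2) gives $M^{\iota\iota'}=M^\iota\cap M^{\iota'}$.
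\end{remark}

It remains to compute $T_2,\dots,T_{15}$ and $T_{20}$.

\section{Cubic surfaces with an Eckardt point}

\subsection{Periods}
Fix three coplanar lines $R_1,R_2,R_3$ and put $R=R_1+R_2+R_3\sim-K$. The orthogonal complement $Q$ of these lines is the root lattice $D_4$. We write its roots as $\pm e_i\pm e_j$, where $1\leqslant i<j\leqslant4$. Let $\iota\in W$ be the involution that fixes each $R_i$ and acts on $Q$ as $-1$. This gives a bijection between the $45$ coplanar triples and the elements of type $c_3$. The group $C(\iota)$ is $\Aut(Q)=W(F_4)$, and it permutes the lines $R_i$ through $W(F_4)/W(D_4)\cong\SG_3$.

Restriction of line bundles gives a homomorphism $\varphi\colon Q\to\Pic^0(R)$. The group $\Pic^0(R)$ is additive if the three lines pass through one point, called an \emph{Eckardt point}, and is multiplicative otherwise.

\begin{lemma}\label{period}
The kernel of $\varphi$ contains no roots. If $\iota$, or an element of type $c_{11}$ in $C(\iota)$, is an automorphism of the surface, then the lines $R_i$ have a common point.
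\end{lemma}

\begin{proof}
Let $r$ be a root. None of $r$, $-r$, $K+r$ is effective, and $\chi(\mathcal O(-r))=0$. Hence $H^1(K+r)=H^1(-r)^*=0$. The exact sequence
$$
0\to\mathcal O(K+r)\to\mathcal O(r)\to\mathcal O_R(r)\to0
$$
now shows that $\mathcal O_R(r)$ has no sections, so it is non-trivial.

Suppose that $R$ is a triangle. The given automorphism $g$ permutes its sides trivially or cyclically, so it acts trivially on $\Pic^0(R)=\ka^*$, and $\varphi\circ g=\varphi$. If $g=\iota$, then $\varphi^2=1$, and $\varphi$ kills a root in any subsystem $A_2$. If $g$ has type $c_{11}$, then $1+g+g^2=0$ on $Q$, so $\varphi$ factors through a homomorphism $Q\to\Z/3$. This homomorphism extends to $\bigoplus\Z e_i$, and two of its values on $e_1,\dots,e_4$ agree up to sign. So it kills a root again. Both cases are impossible.
\end{proof}

Put $V=\Hom(Q,\ka)$. Each pair of roots $\pm r$ defines a plane in $\Pro(V)\cong\Pro^3$, which we call a \emph{mirror}. There are twelve mirrors. They split into three \emph{frames}, that is, quadruples given by pairwise orthogonal roots. The Eckardt case gives a point $[\varphi]\in\Pro(V)$, since an isomorphism $\Pic^0(R)\cong\mathbb G_a$ is unique up to a scalar.

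\begin{proposition}\label{torelli}
The set $M^\iota$ consists of the marked surfaces on which the lines $R_i$ have a common point. The map $x\mapsto[\varphi]$ identifies it with the complement of the mirrors in $\Pro(V)$, compatibly with $\Fr$ and $C(\iota)$.
\end{proposition}

\begin{proof}
Take $R=L_{12}+L_{34}+L_{56}$, and suppose that these lines meet at $(0:0:1)$. Fix non-proportional vectors $\xi_1,\xi_2,\xi_3\in\F_p^2$ with sum zero. In suitable coordinates
\begin{equation}\label{coords}
p_{2i-1}=(\xi_i:y_{2i-1}),\qquad p_{2i}=(\xi_i:y_{2i}),\qquad i=1,2,3.
\end{equation}
The numbers $y_j$ are unique up to a common factor and up to adding to the three pairs three constants with sum zero. Three points $(\xi_i:t_i)$ are collinear if and only if $t_1+t_2+t_3=0$. So the last coordinate is the additive parameter on $R$, and
$$
\varphi\Bigl(dL-\sum m_jE_j\Bigr)=\sum m_jy_j .
$$
The roots $E_1-E_2$, $E_3-E_4$, $E_5-E_6$, $L-E_1-E_3-E_5$ form a basis of $Q$. Hence $[\varphi]$ determines the sextuple, and every point of $\Pro(V)$ comes from a sextuple \eqref{coords}. The twelve mirrors express the coincidence of two points (three mirrors), the collinearity of three points (eight mirrors), and the existence of a conic through all six. So the Eckardt locus is the complement of the mirrors.

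The map is compatible with $\Fr$ by the formula, and with $C(\iota)$ by its definition. Since $\iota$ acts trivially on $\Pro(V)$, the Eckardt locus lies in $M^\iota$. The opposite inclusion is Lemma~\ref{period}.
\end{proof}

\subsection{Counting}
A sublattice of $Q$ generated by roots has type $A_1$, $A_1^2$, $A_1^3$, $A_2$, $A_3$, $D_4$ or $A_1^4$. All of these are primitive except $A_1^4$, which has index $2$. Therefore
\begin{equation}\label{rank}
\parbox{0.85\textwidth}{the intersection of a set of mirrors has the same dimension as in characteristic zero, except that for $p=2$ the four mirrors of a frame have one common point.}
\end{equation}

\begin{proposition}\label{T3}
The numbers $f_\iota(w)$ are given in Table~\ref{tF4}. The sum $T_3$ is obtained by multiplying the last two entries of each row and adding the products.
\end{proposition}

\begin{table}[ht]
\caption{The group $C(\iota)=W(F_4)$}\label{tF4}
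$$
\begin{array}{|c|c|c|}
\hline
w&\text{Types of the conjugates of }\pm w&f_\iota(w)\\ \hline
[1111]&c_1+c_3&(q-3)^2(q-5)+3\delta\\
{}[211]&12(c_{16}+c_{17})&(q-1)^3+\delta\\
{}[22]&18c_2&(q^2-1)(q-3)+3\delta\\
{}[31]&32(c_6+c_7)&q^2(q+1)\\
{}[4]&72c_{18}&(q-1)(q+1)^2+\delta\\
{}[\bar2\bar2]&12c_4&(q+1)(q^2-5)+3\delta\\ \hline
[111\bar1]&12(c_2+c_3)&(q-3)^2(q+1)-3\delta\\
{}[21\bar1]&72c_{17}&(q-1)^2(q+1)-\delta\\
{}[\bar211]&36(c_{18}+c_{19})&(q-1)^2(q+1)-\delta\\
{}[2\bar2]&72c_5&(q-1)^2(q+1)-3\delta\\
{}[3\bar1]&96(c_8+c_7)&q^2(q+1)\\
{}[\bar4]&144c_{20}&(q+1)(q^2+1)-\delta\\ \hline
\tau&32(c_9+c_{10})&q^3-2q^2-3+3\delta\\
\tau s_r&96(c_{22}+c_{23})&q^3-1+\delta\\
\gamma^4&16(c_{11}+c_{12})&(q+1)(q^2-3)\\
\gamma&96c_{13}&(q+1)(q^2+1)\\ \hline
\end{array}
$$
\end{table}

\begin{proof}
The table lists the $25$ classes of $W(F_4)$ up to sign (see \cite{Car72}). Its three blocks consist of the elements whose image in $\SG_3$ has order $1$, $2$ and $3$. Brackets denote cycle types of signed permutations of the $e_i$, with bars over negative cycles. The element $\tau$ is a diagram automorphism of order $3$, the reflection $s_r$ corresponds to a root fixed by $\tau$, and $\gamma$ is a Coxeter element. The characteristic polynomial on $K^\perp$ is the one on $Q$ multiplied by $\Phi_1^2$, $\Phi_1\Phi_2$ or $\Phi_3$, according to the block. This gives the second column.

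By Lang's theorem $w^{-1}\Fr$ defines an $\F_q$-structure on $V$. A rational point on a mirror lies on all mirrors of the same $w$-orbit. Hence
$$
f_\iota(w)=\sum_S(-1)^{|S/\langle w\rangle|}\,\bigl|\Pro^{\dim\bigcap S}(\F_q)\bigr|,
$$
where $S$ runs over the $w$-invariant sets of mirrors and $\Pro^{-1}=\varnothing$. By \eqref{rank} this is one polynomial for all odd $q$. For even $q$ we must add $(-1)^{|S/\langle w\rangle|}$ for each invariant frame $S$. The frames are $\{e_i\pm e_j,\,e_k\pm e_n\}$ with $\{i,j,k,n\}=\{1,2,3,4\}$. This gives the terms with $\delta$ in the first two blocks. In the third block they follow from the orbits described below. So let $q$ be odd.

In the coordinates $u_i=\varphi(e_i)$ we count the vectors with pairwise distinct $u_i^2$. A cycle of length $d$ and sign $\pm$ requires a solution of $u^{q^d}=\pm u$ such that $u^2$ has degree $d$ over $\F_q$. The number of non-zero solutions is
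$$
\begin{array}{c|c|c|c|c|c}
1\text{ or }\bar1&2&\bar2&3&4&\bar4\\ \hline
q-1&(q-1)^2&q^2-1&q^3-q&(q^2-1)^2&q^4-1
\end{array}
$$
A non-zero choice for one cycle excludes $2d$ choices for each other cycle of the same length and sign. At most one cycle of length $1$ may have $u=0$. Dividing the resulting number by $q-1$, we get the first two blocks.

The element $\tau$ fixes one mirror in each frame. These three planes pass through a line and contain $3q^2+q+1$ rational points. The other three mirrors of each frame form an orbit and meet at one point. These three points are distinct and lie on none of the fixed mirrors. This leaves $q^3-2q^2-3$ points.

The element $\tau s_r$ preserves one frame and has four orbits of mirrors. They cut out the mirror of $r$, a line in this mirror, a point outside it, and the empty set. This leaves $q^3-1$ points.

The element $\gamma^4$ has four orbits, each of type $A_2$. They cut out four disjoint lines, which leaves $(q+1)(q^2-3)$ points. Finally, $\gamma$ acts irreducibly on $Q\otimes\Q$, so each of its orbits cuts out the empty set. Neither $\gamma^4$ nor $\gamma$ preserves a frame.
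\end{proof}

\section{Cyclic cubic surfaces and other eigenspaces}

Let $g\in C(\iota)$ have type $c_{11}$, $c_4$, $c_{12}$, $c_{20}$ or $c_{13}$. Its order is $n=3,4,6,8,12$ respectively, and its characteristic polynomial on $Q$ is a power of $\Phi_n$. The surfaces with an automorphism of type $c_{11}$ are the cyclic cubic surfaces. For a root $\zeta\in\ka$ of $\Phi_n$ let $V_\zeta\subset V$ be the corresponding eigenspace of $g$.

\begin{lemma}\label{eigen}
~
\begin{enumerate}
\item For $n=3,4,6$ the set $M^g$ is the disjoint union of the lines $\Pro(V_\zeta)$ with some punctures. The punctures of each line correspond to the $g$-orbits of mirrors, of which there are four for $n=3,6$ and six for $n=4$. The exception is $n=4$, $p=2$. Then the punctures are the three points cut out by the frames.
\item For $n=8,12$ the set $M^g$ consists of the points $\Pro(V_\zeta)$, except that it is empty for $n=8$, $p=2$.
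\item Let $w\in C(\iota)$ and $w^{-1}gw=g^j$. The component of $M^g$ indexed by $\zeta$ does not meet $M_w$ if $\zeta^q\ne\zeta^j$. If $\zeta^q=\zeta^j$, then it contains one point of $M_w$ in case \textup{(2)}, and $q+1-k$ points in case \textup{(1)}. Here $k$ is the number of $g$-orbits of mirrors \textup{(}of frames, in the exceptional case\textup{)} preserved by $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M^g\subset M^\iota$. For $n=3$ this follows from Lemma~\ref{period}, and otherwise $\iota$ is a power of $g$. So $M^g$ is the union of the spaces $\Pro(V_\zeta)$ with the mirrors removed. The lattice $Q$ is a free module over $\Z[t]/(\Phi_n)$, of rank $2$ in case (1) and of rank $1$ in case (2). This rank equals $\dim V_\zeta$ in every characteristic.

An eigenvector on a mirror lies on all mirrors of the same $g$-orbit. In case (1) an orbit spans a primitive submodule of rank one, so it cuts out exactly one point on each line. Two orbits span $Q\otimes\Q$. By \eqref{rank} they give different points, unless $p=2$ and they form a frame. For $n=4$ every frame is a union of two orbits, and for $n=3,6$ none is.

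In case (2) every orbit spans $Q\otimes\Q$. One orbit is a frame for $n=8$, and none is for $n=12$. So (2) also follows from \eqref{rank}.

Since $\Fr V_\zeta=V_{\zeta^q}$ and $wV_\zeta=V_{\zeta^j}$, part (3) follows from Lang's theorem.
\end{proof}

The centralizers of these elements are unitary reflection groups \cite{Sp74}. We recall the description of the largest one. If $g$ has type $c_{11}$, then $K^\perp\cong\Z[\omega]^3$ with $g$ acting as $\omega$, and $C(g)$ is the Hessian group
$$
G_{648}=H\rtimes\SL_2(\F_3)\subset \mathrm U(3).
$$
Here $H$ is generated by $\diag(1,\omega,\omega^2)$ and a cyclic permutation of the coordinates. The group $G_{648}$ has nine involutions, all conjugate to the negative of a transposition matrix. They generate $G_{54}=H\rtimes\Z/2$. We have $G_{648}/G_{54}\cong\AG_4$, and $\diag(\omega,1,1)$ maps to an element of order $3$. The centralizer of $\iota$ in $G_{648}$ is
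$$
G_{72}=C(g\iota)=\langle g\rangle\times\SL_2(\F_3),\qquad G_{72}/\langle g\iota\rangle\cong\AG_4.
$$
By Lemma~\ref{period}, applied to each of the nine involutions, $G_{54}$ acts trivially on $M^g$. The group $G_{72}$ is transitive on the roots of $Q$: identify $Q$ with the Hurwitz order, let $g$ act by left multiplication, and let the $24$ units act on the right. So $\AG_4$ permutes the four punctures in the natural way.

\begin{proposition}\label{Teigen}
One has
\begin{align*}
T_{11}={}&\alpha(q-3)(c_1+9c_3+24c_9+2c_{11}+18c_{12})+54\alpha(q+1)(c_4+2c_{13})\\
&+24\alpha q\,(c_6+3c_7+c_9+3c_{10}+c_{11}+3c_{12}+6c_{14}),\\
T_{12}={}&\alpha(q-3)(c_1+c_3+2c_{11}+2c_{12})+6\alpha(q+1)(c_4+2c_{13})\\
&+8\alpha q\,(c_6+c_7+c_9+c_{10}+c_{11}+c_{12}),\\
T_4={}&\beta(q-5+3\delta)(c_1+c_3+2c_4)+12\beta(q-1+\delta)(c_{18}+c_{19})\\
&+6\beta(q-1-\delta)(c_2+c_4)+8\beta(q+1)(c_{11}+c_{12}+2c_{13})+24\beta(q+1-\delta)c_{20},\\
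T_{13}={}&\alpha\beta\,(c_1+c_3+2c_4+2c_{11}+2c_{12}+4c_{13}),\\
T_{20}={}&4\theta_8(c_1+c_3+2c_4+4c_{20}),\\
T_{14}={}&2\theta_3(c_1+2c_{11}+6c_{14}).
\end{align*}
\end{proposition}

\begin{proof}
Let $g$ have type $c_{11}$ or $c_{12}$. By Lemma~\ref{eigen}, $f_g(w)$ is $\alpha(q-3)$, $\alpha(q+1)$ or $\alpha q$ when the image of $w$ in $\AG_4$ has order $1$, $2$ or $3$. The cosets $G_{54}$ and $\diag(\omega^{\pm1},1,1)G_{54}$ consist of monomial matrices, and we read the types from their eigenvalues. An element lying over an involution of $\AG_4$ has eigenvalues $\lambda,i\lambda,-i\lambda$, where each cube root of unity $\lambda$ occurs equally often. This gives $T_{11}$. Keeping only the elements that commute with $\iota$, we get $T_{12}$.

For $g$ of type $c_4$ the group $C(g)\subset\mathrm U(2)$ has order $96$ and is generated by reflections of order $4$. The quotient $C(g)/\langle g\rangle\cong\SG_4$ acts on the six orbits of mirrors as on the vertices of an octahedron, and on the frames as on its axes. The identity, a $4$-cycle, a double transposition, a $3$-cycle and a transposition have lifts with eigenvalues
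$$
(1,1),\qquad(i,1),\qquad(-1,1),\qquad(\omega,\omega^2),\qquad(e^{\pi i/4},-e^{\pi i/4}).
$$
The third lift is a square of a signed permutation $[\bar211]$, so it lies in $W(D_4)$ and has type $c_2$. The other types are determined by the eigenvalues and Table~\ref{tF4}. Now Lemma~\ref{eigen} gives $T_4$.

For the remaining three types $C(g)=\langle g\rangle$, so $f_g(w)$ is the number of $\Fr$-fixed points of $M^g$. The polynomial $\Phi_{12}$ has $\alpha\beta$ roots in $\F_q$, and for odd $q$ the polynomial $\Phi_8$ has $4\theta_8$ roots. This gives $T_{13}$ and $T_{20}$. If $g$ has type $c_{14}$, then $g^3$ has type $c_{11}$. On each line of $M^{g^3}$ the element $g$ acts with order $3$ and fixes exactly one puncture. It has one more fixed point on the line if $p\ne3$, and none if $p=3$. This gives $T_{14}$.
\end{proof}

\section{Cubic surfaces with several Eckardt points}

In this section $\iota$ corresponds to the triple $L_{12},L_{34},L_{56}$.

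\subsection{Types $c_2$ and $c_5$}
Let $\iota'$ correspond to $L_{12},L_{36},L_{45}$. Then $g=\iota\iota'=(35)(46)$ has type $c_2$. The stabilizer of $L_{12}$ is $W(D_5)$, acting on a basis $e_1,\dots,e_5$. In this basis $\iota$ changes the signs of all vectors except $e_5$, and $\iota'$ of all except $e_4$. The transposition $s=(46)$ exchanges $e_4$ and $e_5$. We have
$$
C(g)=W(D_3)\times\langle\iota,s\rangle,
$$
where $W(D_3)\cong\SG_4$ acts on $e_1,e_2,e_3$, and the second factor is dihedral of order $8$. We write $v_2,v_{22},v_3,v_4$ for elements of this $\SG_4$ with the indicated cycle types.

\begin{proposition}\label{T2}
The numbers $f_g(w)$ are given in Table~\ref{tc2}, and $T_2$ is the sum over its rows of $f_g(w)$ times the second entry.
\end{proposition}

\begin{table}[ht]
\caption{The centralizer of an element of type $c_2$}\label{tc2}
$$
\begin{array}{|c|c|c|c|}
\hline
w&\text{Cosets conjugate to }w\langle\iota,\iota'\rangle&f_g(w),\ q\text{ odd}&f_g(w),\ q\text{ even}\\ \hline
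1&c_1+c_2+2c_3&(q-3)(q-5)&(q-2)(q-3)\\
v_2&6(c_{16}+3c_{17})&(q-1)^2&q(q-1)\\
v_{22}&3(3c_2+c_3)&(q-1)(q-3)&(q-2)(q-3)\\
v_3&8(c_6+2c_7+c_8)&q(q+1)&q(q+1)\\
v_4&6(3c_{18}+c_{19})&q^2-1&q(q-1)\\ \hline
s&2(c_{16}+c_{19})&(q-1)(q-3)&q(q-1)\\
v_2s&12(c_2+c_5)&(q+1)(q-3)&(q+1)(q-2)\\
v_{22}s&6(c_{17}+c_{18})&q^2-1&q(q-1)\\
v_3s&16(c_{21}+c_{24})&q(q-1)&q(q-1)\\
v_4s&12(c_4+c_5)&q^2-1&(q+1)(q-2)\\ \hline
\end{array}
$$
\end{table}

\begin{proof}
The types are read from the signed permutations. By Remark~\ref{unique}, a sextuple lies in $M^g$ if and only if the line $p_1p_2$ passes through the two diagonal points $p_3p_4\cap p_5p_6$ and $p_3p_6\cap p_4p_5$ of the quadrangle $p_3p_4p_5p_6$.

Let $q$ be odd. Then we may take
\begin{gather*}
p_1=(1:0:a),\quad p_2=(1:0:b),\quad p_3=(1:1:1),\\
p_4=(1:1:-1),\quad p_5=(1:-1:1),\quad p_6=(1:-1:-1).
\end{gather*}
In \eqref{coords} this means $y=(-2a,-2b,1,-1,1,-1)$. Take the roots $E_1-E_2$, $\sum E_j-2L$, $E_4-E_3$, $E_6-E_5$ as $e_1-e_2$, $e_1+e_2$, $e_3+e_4$, $e_3-e_4$. Then $[\varphi]=(a:b:1:0)$. So $M^g$ is the torus $\{(u_1:u_2:u_3):u_1u_2u_3\ne0\}$ with the six curves $u_i=\pm u_j$ removed. The group $W(D_3)$ acts linearly. Exchanging the first and the third coordinates of the original plane interchanges $p_4$ and $p_6$ and fixes $p_3$ and $p_5$. So $s$ acts by $u_i\mapsto u_i^{-1}$.

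The six curves meet only at the four points $(\pm1:\pm1:1)$. The group $\SG_4$ permutes these points naturally, and each pair of them lies on one curve. Put $\lambda=1$ if $w=v$, and $\lambda=-1$ if $w=vs$, where $v\in\SG_4$. The torus twisted by $w$ has $(q-\lambda)^2$, $q^2-1$ or $q^2+\lambda q+1$ rational points when the image of $v$ in $\SG_3$ has order $1$, $2$ or $3$. Each invariant curve has $q-\lambda$ rational points. We remove the fixed points among the four, and then the other rational points of the invariant curves. The result is the third column.

Let $q$ be even (cf.\ \cite[\S1.2]{DD19}). Take the coordinate points and $(1:1:1)$ as $p_3,\dots,p_6$. All three diagonal points lie on the line $x+y+z=0$, and $p_1,p_2$ are two other points of this line. In particular $M^g$ is fixed by a third involution attached to a triple through $L_{12}$, and by $C(g)$-symmetry by all five of them. So $M^g$ is invariant under $W(D_5)$.

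The conic $Ayz+Bxz+(A+B)xy=0$ meets the line $x+y+z=0$ in the single point given by $Ay^2=Bx^2$. So this line maps bijectively to the pencil of conics through $p_3,\dots,p_6$, which is the pencil of planes through $L_{12}$. The five tritangent planes of this pencil correspond to the diagonal points and to $p_1,p_2$. Thus they define a bijection from $M^g$ to the space $M_{0,5}$ of ordered quintuples of distinct points of $\Pro^1$ modulo $\PGL_2$. It commutes with $\Fr$, and $W(D_5)$ acts through $\SG_5$. So $f_g(w)$ is the number of quintuples on which $\Fr$ acts by a given permutation, divided by $q^3-q$. This is the fourth column.
\end{proof}

\begin{proposition}\label{T5}
One has
\begin{align*}
T_5={}&(q-3-\beta+2\delta)(c_1+c_2+2c_5)+(q-3+\beta+2\delta)(c_{16}+c_{17}+2c_{19})\\
&+(q+1-\beta)(c_{16}+c_{17}+2c_{18})+(q-3+\beta)(c_2+c_3+2c_5).
\end{align*}
\end{proposition}

\begin{proof}
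Let $v$ and $v'$ be the reflections in $e_1-e_2$ and $e_1+e_2$. The element $h=vs\iota$ has type $c_5$, its square is $g$, and $C(h)=\langle h\rangle\times\langle v,v'\rangle$. The four terms of the formula correspond to the cosets of $1$, $v$, $v'$ and $vv'$ modulo $\langle h\rangle$.

For odd $q$ we have $M^h=\{(a:a^{-1}:1):a\ne0,\ a^4\ne1\}$. The four cosets give the equations $a^q=a$, $a^q=a^{-1}$, $a^q=-a^{-1}$ and $a^q=-a$. They have $q-3-\beta$, $q-3+\beta$, $q+1-\beta$ and $q-3+\beta$ admissible solutions.

For even $q$ the element $h$ acts on $M_{0,5}$ as $(12)(45)$. Its fixed points are $(0,1,\infty,a,a+1)$ with $a\ne0,1$. Both $v$ and $v'$ act by $a\mapsto a+1$. So the four numbers are $q-2$, $q$, $q$, $q-2$.
\end{proof}

\subsection{Types $c_9$ and $c_{10}$}
Now let $\iota'$ correspond to $L_{14},L_{36},L_{25}$. Then $g=\iota\iota'$ has type $c_9$, and $G=\langle\iota,\iota'\rangle\cong\SG_3$. The nine lines $L_{ij}$ with $i+j$ odd form six coplanar triples. Three of them give the involutions of $G$, and the other three generate a group $G'\cong\SG_3$. Let $G''\cong\SG_3$ be generated by the reflections in the roots orthogonal to the nine lines, which up to sign are
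\begin{equation}\label{A2}
L-E_1-E_3-E_5,\qquad L-E_2-E_4-E_6,\qquad 2L-\sum E_j.
\end{equation}
The three groups commute, and $C(g)=\langle g\rangle\times G'\times G''$.

The involutions of $G$ and $G'$ act as $-1$ on the plane spanned by \eqref{A2}. On its orthogonal complement $G''$ acts trivially, and the elements of order $3$ in $G$ and in $G'$ have no invariant vectors. So, as a representation of $G\times G'\times G''$,
\begin{equation}\label{rep}
K^\perp\otimes\Q\cong(\mathrm{st}\otimes\mathrm{st}\otimes1)\oplus(\mathrm{sgn}\otimes\mathrm{sgn}\otimes\mathrm{st}),
\end{equation}
where $\mathrm{st}$ is the two-dimensional irreducible representation. This determines the type of every element of the product.

\begin{proposition}\label{T9}
For $b\in G'$ and $c\in G''$ the number $f_g(bc)$ is given in Table~\ref{tc9}, and $T_9$ is the sum over its rows of $f_g(bc)$ times the second entry. Moreover,
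\begin{align*}
T_{10}={}&(q-5+3\delta+2\eps)(c_1+c_3+2c_9+2c_{10})+3(q-1+\delta)(c_{16}+c_{17}+2c_{22}+2c_{23})\\
&+2(q+1-\eps)(c_6+c_7+2c_{11}+2c_{12}).
\end{align*}
\end{proposition}

\begin{table}[ht]
\caption{The centralizer of an element of type $c_9$}\label{tc9}
$$
\begin{array}{|c|c|c|c|}
\hline
\text{Orders of }b,c&\text{Cosets conjugate to }bc\langle g\rangle&\text{Points of }U^2&f_g(bc)\\ \hline
1,1&c_1+2c_9&(q-2)^2&(q-2)(q-5)+2\alpha\\
1,2&3(c_{16}+2c_{22})&q^2-2&q(q-1)\\
1,3&2(c_6+2c_{11})&(q+1)^2&(q+1)^2-\alpha\\
2,1&3(c_3+2c_{10})&q^2-2&(q-1)(q-2)-2\alpha\\
2,2&9(c_{17}+2c_{23})&q^2&q(q-1)\\
2,3&6(c_7+2c_{12})&q^2+1&q^2-1+\alpha\\
3,1&2(c_9+2c_6)&(q+1)^2&(q+1)(q-2)+2\alpha\\
3,2&6(c_{22}+2c_{21})&q^2+1&q(q-1)\\
3,3&4(c_{11}+2c_9)&(q+1)(q-2)&(q+1)(q-2)-\alpha\\ \hline
\end{array}
$$
\end{table}

\begin{proof}
In the coordinates \eqref{coords}, a line not passing through $(0:0:1)$ is the graph of a linear function of $\xi$. For the lines $p_1p_4$, $p_3p_6$, $p_2p_5$ the values of this function at $\xi_1,\xi_2$ are $(y_1,y_4)$, $(-y_3-y_6,y_3)$, $(y_2,-y_2-y_5)$. The lines are concurrent if and only if these three pairs are collinear, that is,
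$$
(y_1+y_3+y_6)(y_2+y_4+y_5)+(y_1-y_2)(y_3-y_4)=0.
$$
The four factors are coordinates on $V$, so this is a smooth quadric $\Pro^1\times\Pro^1$. By Remark~\ref{unique}, $M^g$ is the complement of the mirrors in it.

Write the four factors as $xz$, $-1$, $x$, $z$. Up to sign, $\varphi$ takes the values $x+z-1$, $xz-x-z$, $xz-1$ on the roots \eqref{A2}. Its values on the other nine roots are the products of one of $1,x,x-1$ with one of $1,z,z-1$. Put $U=\Pro^1\setminus\{0,1,\infty\}$. Then $M^g$ is $U^2$ with the graphs $z=\sigma x$ of the three involutions $\sigma\in\Aut(U)\cong\SG_3$ removed. Let $\rho\in\Aut(U)$ have order $3$. Two graphs meet only at the points $(\zeta,\zeta^{-1})$ with $\zeta^2-\zeta+1=0$, and all three graphs pass through these points.

A reflection in $G''$ acts non-trivially on the quadric and fixes the corresponding graph pointwise. So it is $(x,z)\mapsto(\sigma z,\sigma x)$. The involution of the triple $L_{14},L_{23},L_{56}$ equals $\iota\cdot(13)(24)$, so it acts by $(x,z)\mapsto(z,x)$. An element of order $3$ in $G'$ acts non-trivially, preserves $U^2$ and both rulings, and is inverted by this involution. So it acts as $(\rho,\rho^{-1})^{\pm1}$.

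The curve $U$ twisted by an automorphism of order $1$, $2$, $3$ has $q-2$, $q$, $q+1$ rational points. If $bc$ exchanges the factors of $U^2$, then we count the points of $U$ over $\F_{q^2}$, twisted by $(bc)^2$. This gives the third column.

The number $k$ of invariant graphs is $3$, $1$, $0$ for $c$ of order $1$, $2$, $3$. Each invariant graph has $u=q-2$, $q$, $q+1$ rational points for $b$ of order $1$, $2$, $3$. The number $t$ of rational common points of the graphs is $2-\alpha$ if $b$ has order $2$, and is $\alpha$ otherwise. Subtracting $k(u-t)+t$ from the third column gives the fourth.

Let $b$ be the involution $(x,z)\mapsto(z,x)$. Then $h=gb$ has type $c_{10}$, and $C(h)=\langle h\rangle\times G''$. The set $M^h$ is the diagonal $\Pro^1\setminus\{0,1,\infty,-1,2,1/2\}$, and $G''$ acts on it as $\Aut(U)$. The last three punctures coincide with each other for $p=3$, and with the first three for $p=2$. Removing the fixed punctures from $q+1$ points, we get $T_{10}$.
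\end{proof}

\subsection{The Fermat and Clebsch surfaces}

\begin{proposition}\label{Tpoints}
One has
\begin{align*}
T_6={}&2\theta_3(c_1+9c_2+6c_3+6c_6+12c_7+18c_8+12c_9+12c_{10}+8c_{11}+24c_{12})\\
&+12\theta_3'(c_{16}+3c_{19}+4c_{21}+4c_{22}+6c_{24}),\\
T_7={}&2\theta_3(c_1+3c_2+4c_3+2c_6+8c_7+6c_8+2c_9+2c_{10}+4c_{11}+4c_{12}),\\
T_8={}&2\theta_3(c_1+c_2+2c_3+2c_6+4c_7+2c_8)+4\theta_3'(c_{16}+c_{19}+2c_{21}+2c_{24}),\\
T_{15}={}&2\theta_5(c_1+4c_{15})+2\theta_5'(c_{16}+4c_{25}).
\end{align*}
If $c$ has type $c_6$, then every element of determinant $1$ in $C(c)$ acts trivially on $M^c$.
\end{proposition}

\begin{proof}
The permutation $(123)$ has type $c_6$. Suppose that it is induced by a projective transformation. Take $p_4,p_5,p_6$ as coordinate points and $p_1=(1:1:1)$. The transformation is diagonal of order $3$, and its eigenvalues are distinct because $p_1,p_2,p_3$ are not collinear. So an element of type $c_6$ has at most two fixed points, and has none if $p=3$.

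Let $p\ne3$, and let $c\in G''$ have order $3$. Then $M^c$ consists of the two points $(\zeta,\zeta)\in U^2$ with $\zeta^2-\zeta+1=0$. The map $\Fr$ fixes them if $q\equiv1\bmod3$, and exchanges them otherwise. Both are fixed by $G\times G'\times\langle c\rangle$. This is the subgroup of elements of determinant $1$ in $C(c)\cong\langle c\rangle\times(\SG_3\wr\Z/2)$, and its types are given by \eqref{rep}. The elements of determinant $-1$ in $\SG_3\wr\Z/2$ have types $6c_{16}+12c_{21}+18c_{19}$, and multiplication by $c^{\pm1}$ turns these types into $c_{21}$, $c_{22}$, $c_{24}$. By Theorem~\ref{dd}(1) all these elements exchange the two points. This gives $T_6$ and the last assertion.

Let $b\in G'$ be an involution. The elements $bc$ and $\iota bc$ have types $c_7$ and $c_8$, and their fixed locus is $M^c$. Their centralizers are $G\times\langle bc\rangle$ and the product of $\langle c\rangle$ with a dihedral group of order $8$. The dihedral group has types $c_1+c_2+2c_3+2c_{16}+2c_{19}$. This gives $T_7$ and $T_8$.

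The permutation $(12345)$ has type $c_{15}$. A projective transformation inducing it preserves the conic through $p_1,\dots,p_5$ and fixes $p_6$. For $p=5$ its only fixed point lies on the conic, so there is no such sextuple. For $p\ne5$ we get $p_j=(1:\zeta^j:\zeta^{2j})$ for $j\leqslant5$ and $p_6=(0:1:0)$, where $\zeta$ is a primitive fifth root of unity, defined up to inversion. These two sextuples are in general position, and $\Fr$ fixes them exactly when $q\equiv\pm1\bmod5$. The centralizer is generated by $(12345)$ and a reflection. The reflection exchanges the two points by Theorem~\ref{dd}(1). This gives $T_{15}$.
\end{proof}

\section{Cubic surfaces of arbitrary type}

\begin{proof}[Proof of Theorem~\ref{ALL}]
We substitute Theorem~\ref{das} and Propositions \ref{T3}, \ref{Teigen}, \ref{T2}, \ref{T5}, \ref{T9} and \ref{Tpoints} into \eqref{burnside}. The other $T_j$ vanish by Theorem~\ref{dd}(1). Collecting the coefficients of each $c_i$ gives Table~\ref{tall}. For example, $c_{11}$ occurs in $T_j$ for $j=1,3,4,9,10,11,12,13,6,7,14$, and in this order the terms are
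\begin{align*}
648N_{11}={}&(q+1)^2(q^2+q-3)+9(q+1)(q^2-3)+54\beta(q+1)\\
&+24\bigl((q+1)(2q-1)-2\alpha\bigr)+72(q+1-\eps)+\alpha(26q-6)\\
&+\alpha(90q-54)+108\alpha\beta+48\theta_3+144\theta_3+288\theta_3 .
\end{align*}
To get the total, replace every $c_i$ in \eqref{burnside} by $1$. The terms $T_j/z_j$ become
$$
\begin{array}{c|c|c|c|c|c|c|c}
j&1&3&2,\,9&11,\,12&4&5&10\\ \hline
T_j/z_j&q^4&q^3&q^2-q&\alpha q&\beta q&q-2+\delta&q-1+\delta
\end{array}
$$
$$
\begin{array}{c|c|c|c|c|c}
j&6,\,8&7,\,14&13&20&15\\ \hline
T_j/z_j&1-\eps&2\theta_3&\alpha\beta&4\theta_8&\theta_5+\theta_5'
\end{array}
$$
Their sum is the stated expression.
\end{proof}

\begin{remark}
For $q=2,3,4,5$ there are $36$, $130$, $380$, $809$ cubic surfaces up to isomorphism. The first number agrees with \cite{Di15}. For $q=7,11,13,17,19,97$ we get $N_1=1,2,4,7,10,2304$, in agreement with \cite{BK19}.
\end{remark}

We now take automorphism groups into account. Let $\mathcal G$ be the set of all groups $W_x$. Let $\mathcal G_w$ be the poset of those normalized by $w$, and let $\mu_w$ be its M\"obius function. We write $M^G$ for the fixed locus of a group $G$.

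\begin{theorem}\label{GROUPS}
Let $w\in W$ and $G\in\mathcal G_w$. Consider the cubic surfaces $X$ over $\F_q$ for which $\Aut(\XX)$ and the Frobenius element are simultaneously conjugate to $G$ and $w$. They have $\Aut(X)\cong G\cap C(w)$, and the number of their isomorphism classes is
$$
\frac{|G\cap C(w)|}{|N(G)\cap C(w)|}\sum_{G\subset G_1\in\mathcal G_w}\mu_w(G,G_1)\,\bigl|M^{G_1}\cap M_w\bigr| .
$$
Every term $|M^{G_1}\cap M_w|$ is determined in Sections \textup{2--5}. In particular, this number is a polynomial in $q$ on each residue class modulo $120$.
\end{theorem}

\begin{proof}
By Lemma~\ref{descent}, the stabilizer of a point of $M_w$ lies in $\mathcal G_w$. So by M\"obius inversion the sum counts the points of $M_w$ with stabilizer $G$. The surfaces in question are the orbits of $N(G)\cap C(w)$ on these points. This proves the formula. It remains to evaluate $|M^G\cap M_w|$ for $G\in\mathcal G_w$.

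Choose $g\in G$ whose type labels $G$ in Theorem~\ref{dd}(3). For the orders $192$, $216$ and $25920$ take the types $c_4$, $c_{13}$ and $c_6$. We claim that $M^G=M^g$. If $M^g$ is irreducible, then the stabilizer of its general point is contained in $G$ and has the same order, so the claim holds. If $G=\langle g\rangle$, or if $G$ is generated by $g$ and $G_{54}$, then it follows from Section 4.

In the remaining cases $G$ has order $120$, $648$, $216$ or $25920$, and $M^g$ consists of two points. In the first two cases these are reductions of Galois conjugate markings of the Clebsch or Fermat surface in characteristic zero. In the last two cases they are conjugate over $\F_p$. So the two points have the same stabilizer, and the claim follows. In these four cases $w$ fixes both points if $w\in G$, and exchanges them otherwise. So $|M^G\cap M_w|$ is $2$ if $\Fr$ acts on them in the same way, and is $0$ if not.

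If $|G|=16$, then $N(G)=W(D_5)$, and the count takes place on $M_{0,5}$ as in Proposition~\ref{T2}. In all other cases the cyclic subgroups of $G$ generated by elements of the same type as $g$ are conjugate in $G$. After multiplying $w$ by an element of $G$, which does not change the count, we may therefore assume that $w$ normalizes $\langle g\rangle$. For the types $c_1,c_2,c_3,c_5,c_9,c_{10}$ the element $g$ is conjugate to $g^{-1}$ in $G$. So we may assume that $w\in C(g)$, and then $f_g(w)$ has been computed. For the types $c_4,c_{11},c_{13},c_{20}$ we may assume that $w\in C(\iota)$, and Lemma~\ref{eigen}(3) applies.

The set $\mathcal G$ and the polynomials that we have found depend only on $q$ modulo $120$.
\end{proof}

\section{Minimal cubic surfaces}

In this section we prove Theorem~\ref{MAIN}. Let $w$ have one of the types $c_{10},\dots,c_{14}$. By a stabilizer we now mean the stabilizer in $C(w)$ of a point of $M_w$. Let $f^\circ(A)$ be the number of points with stabilizer exactly $A$. If $A$ has $k$ conjugates in $C(w)$, then by Lemma~\ref{descent} they account for
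\begin{equation}\label{orbits}
k\,f^\circ(A)\,|A|\,/\,|C(w)|
\end{equation}
isomorphism classes. We use the identities $q+1-\alpha=3m$ and $\alpha q-2\theta_3=3\alpha m$, and two facts from Section 4 and Proposition~\ref{Tpoints}:
\begin{itemize}
\item[(a)] a point fixed by an element of type $c_{11}$ is fixed by all involutions that commute with this element;
\item[(b)] a point fixed by an element of type $c_6$ is fixed by all elements of determinant $1$ that commute with this element.
\end{itemize}

\subsection{Cases $(c_{13})$ and $(c_{14})$}
Here $C(w)=\langle w\rangle$. For $c_{14}$ the subgroups of orders $1,3,9$ have
$$
q^4+q,\qquad\alpha q,\qquad2\theta_3
$$
fixed points in $M_w$. For $c_{13}$ the subgroups of orders $1,2,3,4,6,12$ have
$$
(q+1)(q^3+1),\quad(q+1)(q^2+1),\quad\alpha(q+1),\quad\beta(q+1),\quad\alpha(q+1),\quad\alpha\beta
$$
fixed points. M\"obius inversion and \eqref{orbits} give the entries of Table~\ref{tmin}.

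\subsection{Case $(c_{10})$}
Here $C(w)=\langle w\rangle\times G''$. By Theorem~\ref{dd}(1) every stabilizer lies in the subgroup $A_0\cong\Z/6\times\Z/3$ of index $2$. The subgroups of order $3$ in $A_0$ are $\langle w^2\rangle$, one subgroup of type $c_6$, and two conjugate subgroups of type $c_{11}$. Let $B$ be generated by $w^3$ and one of the last two. By (a) and (b), every stabilizer is conjugate to $1$, $\langle w^3\rangle$, $\langle w^2\rangle$, $\langle w\rangle$, $B$ or $A_0$. The numbers of fixed points of these groups in $M_w$ are
\begin{gather*}
n_1=q(q-2)(q^2+q+2),\qquad n_2=q^3-2q^2-3+3\delta,\qquad n_3=(q-1)(q-2)-2\alpha,\\
n_6=q-5+3\delta+2\eps,\qquad\alpha q,\qquad2\theta_3 .
\end{gather*}
So the values of $f^\circ$ are, in the same order,
$$
n_1-n_2-n_3+n_6,\quad n_2-n_6-6\alpha m,\quad n_3-n_6,\quad n_6-2\theta_3,\quad3\alpha m,\quad2\theta_3 .
$$
Since $n_6-2\theta_3=6\lfloor(m-1)/2\rfloor$, formula \eqref{orbits} gives the entries of Table~\ref{tmin}.

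\subsection{Case $(c_{12})$}\label{sc12}
Here $C(w)=G_{72}$. Its only involution is $\iota=w^3$. It has four Sylow subgroups $(\Z/3)^2$. Each of them contains $\langle w^2\rangle$ and three more subgroups of order $3$, of types $c_6$, $c_9$ and $c_{11}$. Let $B_9$ and $B_{11}$ be the groups $\Z/6$ generated by $\iota$ and the last two subgroups.

By (a) and (b), a stabilizer that does not contain $\iota$ is trivial or is one of the four groups $\Z/3$ of type $c_9$. By Proposition~\ref{T9}, for such a group
$$
f^\circ(\Z/3)=(q^2-1+\alpha)-(q+1-\eps)=q^2-q-2\theta_3'.
$$
There are $(q+1)(q^2-3)$ points fixed by $\iota$. Subtracting these two contributions from $d_{12}$, we get $f^\circ(1)=q(q-1)(q+2)(q-3)+8\theta_3'$.

Let $q$ be odd. The quaternion subgroup of $G_{72}$ has no fixed points in $\Pro(V)$, since anticommuting invertible operators have no common eigenvector. So a stabilizer containing $\iota$ has cyclic image in $\AG_4$, and lies in a subgroup $\Z/12$ or $\Z/6\times\Z/3$. Propositions \ref{Teigen}, \ref{T9} and \ref{Tpoints} give
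$$
\begin{array}{c|c|l}
A&k&f^\circ(A)\\ \hline
\Z/6\times\Z/3&4&2\theta_3\\
\Z/12&3&\alpha\beta\\
\langle w\rangle&1&\alpha(q-3)-3\alpha\beta-8\theta_3=12\alpha l\\
B_{11}&4&\alpha q-2\theta_3=3\alpha m\\
B_9&4&q+1-\eps-2\theta_3=3m\\
\Z/4&3&\beta(q+1)-\alpha\beta=3\beta m\\
\langle\iota\rangle&1&(q+1)(q^2-3)-\alpha(q-3)-12\alpha m-12m-9\beta m=36\nu
\end{array}
$$

Let $q$ be even. Let $S\cong\SL_2(\F_3)$ be the kernel of the action of $G_{72}$ on the three frames. It contains all elements of order $4$ and all conjugates of $B_9$. By Lemma~\ref{eigen}, the fixed locus of any element of order $4$ in $G_{72}$ is the punctured line through the three points cut out by the frames. The group $S$ fixes these three points, so it fixes the whole line.

This line contains $q+1$ points of $M_w$. The group $B_9$ has exactly $q+1$ fixed points in $M_w$, so it has no others. Thus a stabilizer that contains $B_9$ or $\Z/4$ is $S$ or $G_{72}$. By (b), a stabilizer with an element of type $c_6$ contains a conjugate of $B_9$, and so equals $G_{72}$. We get
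$$
\begin{array}{c|c|l}
A&k&f^\circ(A)\\ \hline
G_{72}&1&2\theta_3\\
S&1&q+1-2\theta_3=3m\\
\langle w\rangle&1&\alpha(q-3)-2\theta_3=12\alpha l\\
B_{11}&4&\alpha q-2\theta_3=3\alpha m\\
\langle\iota\rangle&1&(q+1)(q^2-3)-\alpha(q-3)-12\alpha m-3m=36\nu
\end{array}
$$
In both cases \eqref{orbits} gives the entries of Table~\ref{tmin}.

\subsection{Case $(c_{11})$}
Here $C(w)=G_{648}$ and $w$ is the scalar matrix $\omega$. The nine involutions form an affine plane over $\F_3$, on which $G_{648}$ acts through $\F_3^2\rtimes\SL_2(\F_3)$. The set $I(A)$ of involutions in a stabilizer $A$ is empty, a point, a line or the whole plane, and $A$ acts transitively on it. By (a), $I(A)$ is the whole plane if and only if $w\in A$.

Suppose that $\iota\in A$. We have $M^\iota\cap M_w=M^\iota\cap M_{w\iota}$, and $w\iota$ has type $c_{12}$. The stabilizer of the same point in $C(w\iota)=G_{72}$ is $B=A\cap G_{72}$, and $[A:B]=|I(A)|$. Since $A$ is transitive on $I(A)$, we obtain a bijection between the surfaces of type $c_{11}$ with an involution and those of type $c_{12}$ with an involution. This is the twist of \cite[\S4]{RT17}. We now recover $A$ from $B$.

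If $w\in B$, then $A=G_{54}B$. So the groups $\langle w\iota\rangle$, $\Z/12$, $\Z/6\times\Z/3$ and $G_{72}$ give $H\rtimes\Z/2$, $H\rtimes\Z/4$, $(\Z/3)^3\rtimes\SG_3$ and $G_{648}$.

If $B$ is $\Z/4$ or $S$, then it preserves no line through $\iota$, so $A=B$.

If $B=B_{11}$, then its element of type $c_{11}$ acts on the plane as a transvection, so it commutes with three involutions. By (a) they lie in $A$, and $A\cong\Z/3\times\SG_3$. The four conjugates of $B_{11}$ in $G_{72}$ correspond to the four lines through $\iota$.

If $B=B_9$, we may assume that it contains $\tau=\diag(1,\omega,\omega)$. If $I(A)$ were a line, it would be the line fixed pointwise by $\tau$. Then $A$ would contain $\diag(1,\omega,\omega^2)$, and hence the element $\diag(1,\omega^2,1)$ of type $c_6$. By (b) it would contain $w$, which is false. So $A=B$.

If $B=\langle\iota\rangle$, then $A$ is $\Z/2$ or $\SG_3$. Let $G\cong\SG_3$ be generated by one of the $12$ lines. Since $w$ commutes with $G$, the last row of Table~\ref{tc9} shows that $G$ has $(q+1)(q-2)-\alpha$ fixed points in $M_w$. Of these, $\alpha(q-3)$ are fixed by $w$, and $3\alpha m$ have stabilizer $\Z/3\times G$. So
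$$
f^\circ(G)=(q-2)(q+1-\alpha)-3\alpha m=9m(m-1).
$$
By \eqref{orbits} there are $m(m-1)$ surfaces with the group $\SG_3$. The other $\nu-m(m-1)$ surfaces with $B=\langle\iota\rangle$ have the group $\Z/2$.

Now suppose that $I(A)$ is empty. By (a) and (b), the group $A$ has no elements of types $c_6$, $c_{11}$ and $c_{14}$. A non-central element of $H$ is a product of two involutions, so by Remark~\ref{unique} it does not lie in $A$. Thus $A$ embeds in $\AG_4$, and is trivial or one of the $12$ conjugates of $\langle\tau\rangle$.

The element $\tau$ is not a product of two involutions that commute with $w$. So the third row of Table~\ref{tc9} applies, and $f_\tau(w)=(q+1)^2-\alpha$. We remove the points whose stabilizer contains an involution.
\begin{itemize}
\item The points fixed by $w$ and $\tau$ are the $2\theta_3$ points fixed by $\diag(\omega,1,1)$.
\item Each of the three involutions commuting with $\tau$ gives $3m$ points with stabilizer conjugate to $B_9$ or $S$.
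\item If the stabilizer is $\Z/3\times\SG_3$, then its involutions form one of the two lines parallel to the fixed line of $\tau$. Both corresponding groups do contain $\tau$. For example, $\tau=\diag(\omega^2,\omega^2,\omega)\diag(\omega,\omega^2,1)$. Each of them gives $3\alpha m$ points.
\end{itemize}
Therefore
$$
f^\circ(\langle\tau\rangle)=(3m+\alpha)^2-\alpha-2\theta_3-9m-6\alpha m=9m(m-1),
$$
and there are $m(m-1)/2$ surfaces with the group $\Z/3$. Subtracting all the numbers found so far from $N_{11}$, we get the entry for the trivial group. This completes the proof of Theorem~\ref{MAIN}. \qed

\appendix

\section{Conjugacy classes in $W(E_6)$ and numbers of surfaces}

For each type, Table~\ref{tclasses} gives the characteristic polynomial on $K^\perp$, the order $z_i$ of the centralizer, and the polynomial $d_i$ from \cite[Table 1]{Das20}. Table~\ref{tall} gives the numbers $N_i$ of Theorem~\ref{ALL}.

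\begin{table}[ht]
\caption{Conjugacy classes in $W(E_6)$}\label{tclasses}
\small
$$
\begin{array}{|c|c|c|c|}
\hline
\text{Type}&\text{Polynomial}&z_i&d_i\\ \hline
c_1&\Phi_1^6&51840&(q-2)(q-3)(q-5)^2\\
c_2&\Phi_1^4\Phi_2^2&192&(q+1)^2(q-2)(q-3)\\
c_3&\Phi_1^2\Phi_2^4&1152&(q-2)(q-3)(q^2-2q-7)\\
c_4&\Phi_1^2\Phi_4^2&96&(q+1)^3(q-2)\\
c_5&\Phi_1^2\Phi_2^2\Phi_4&16&(q+1)(q-2)(q^2+1)\\
c_6&\Phi_1^4\Phi_3&216&q^4+q\\
c_7&\Phi_1^2\Phi_2^2\Phi_6&36&q(q+1)(q^2+q-1)\\
c_8&\Phi_1^2\Phi_2^2\Phi_3&24&q^4+q\\
c_9&\Phi_1^2\Phi_3^2&108&(q-2)(q^3-q^2-2q-6)\\
c_{10}&\Phi_2^2\Phi_3\Phi_6&36&q(q-2)(q^2+q+2)\\
c_{11}&\Phi_3^3&648&(q+1)^2(q^2+q-3)\\
c_{12}&\Phi_3\Phi_6^2&72&(q+1)(q^3-2q^2+2q-3)\\
c_{13}&\Phi_3\Phi_{12}&12&(q+1)(q^3+1)\\
c_{14}&\Phi_9&9&q^4+q\\
c_{15}&\Phi_1^2\Phi_5&10&q^4+q^2\\
c_{16}&\Phi_1^5\Phi_2&1440&q(q-1)(q^2-4q+5)\\
c_{17}&\Phi_1^3\Phi_2^3&96&q(q-1)(q^2-3)\\
c_{18}&\Phi_1^3\Phi_2\Phi_4&32&q(q-1)(q+1)^2\\
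c_{19}&\Phi_1\Phi_2^3\Phi_4&96&q(q-1)^3\\
c_{20}&\Phi_1\Phi_2\Phi_8&8&q(q+1)(q^2+1)\\
c_{21}&\Phi_1^3\Phi_2\Phi_3&36&q(q-1)(q^2-q-1)\\
c_{22}&\Phi_1\Phi_2\Phi_3^2&36&q(q-1)(q^2+2q+2)\\
c_{23}&\Phi_1\Phi_2\Phi_3\Phi_6&12&q^4-q^3\\
c_{24}&\Phi_1\Phi_2\Phi_4\Phi_6&12&q^4-q\\
c_{25}&\Phi_1\Phi_2\Phi_5&10&q^4-q^2\\ \hline
\end{array}
$$
\end{table}

\begin{table}[ht]
\caption{The number $N_i$ of isomorphism classes of type $c_i$}\label{tall}
\small
\renewcommand{\arraystretch}{1.15}
$$
\begin{array}{|r@{\;=\;}l|}
\hline
51840N_1&q^4+30q^3+336q^2+730q-9945+\alpha(800q+8160)+\beta(540q-5940)\\
\multicolumn{1}{|r}{}&\quad{}+4320\alpha\beta+\delta(810q+10125)-6720\eps+10368\theta_5+25920\theta_8\\
192N_2&q^4+2q^3-34q-33+12\beta(q-1)+\delta(6q+45)+64\theta_3\\
1152N_3&q^4+6q^3-62q-57+32\alpha(q+3)+12\beta(q+1)+96\alpha\beta\\
\multicolumn{1}{|r}{}&\quad{}+\delta(18q+45)-192\eps+576\theta_8\\
96N_4&q^4+2q^3+4q^2-10q-13+16\alpha(q+1)+8\beta(q-2)+16\alpha\beta\\
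\multicolumn{1}{|r}{}&\quad{}-\delta(6q+3)+96\theta_8\\
16N_5&q^4-17+\delta\\
216N_6&q^4+6q^3+27q^2+22q+\alpha(32q+48)-48\eps\\
36N_7&q^4+6q^3+9q^2+4q+\alpha(8q+18)-18\eps\\
24N_8&q^4+2q^3+3q^2+2q+16\theta_3\\
108N_9&q^4+6q^2-20q-27+20\alpha q+27\delta\\ \hline
36N_{10}&q^4-8q-9+8\alpha q+9\delta\\
648N_{11}&q^4+12q^3+57q^2+64q+18+\alpha(116q+132)+54\beta(q+1)+108\alpha\beta-312\eps\\
72N_{12}&q^4+9q^2+4q-6+\alpha(20q+12)+6\beta(q+1)+12\alpha\beta-24\eps\\
12N_{13}&q^4+2q^3+q^2+2q+2+(4\alpha+2\beta)(q+1)+4\alpha\beta\\
9N_{14}&q^4+q+2\alpha q+12\theta_3\\ \hline
10N_{15}&q^4+q^2+8\theta_5\\
1440N_{16}&q^4+10q^3+64q^2+150q-225+\delta(90q+225)+320\theta_3'+288\theta_5'\\
96N_{17}&q^4+6q^3+8q^2-6q-9+\delta(6q+9)\\
32N_{18}&q^4+4q^3+4q^2-1+4\beta(q-2)-\delta(4q-9)\\
96N_{19}&q^4+4q^2+4q-33+12\beta q+33\delta+32\theta_3'\\
8N_{20}&q^4+2q^3+2q^2+2q+1+2\beta(q+1)-3\delta+16\theta_8\\
36N_{21}&q^4-2q^3+7q^2-6q+20\theta_3'\\
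36N_{22}&q^4+4q^3+4q^2-9+9\delta+8\theta_3'\\
12N_{23}&q^4+2q^2-3+3\delta\\
12N_{24}&q^4+q^2-2q+8\theta_3'\\
10N_{25}&q^4-q^2+8\theta_5'\\ \hline
\end{array}
$$
\end{table}

\clearpage

\end{document}
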